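# Mean-Square Stabilization over Lossy Networks without Acknowledgments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Output feedback stabilization of a noisy linear plant is studied when measurement and control packets may both be lost and control packets are not acknowledged. Correlated fading is described by a Markovian network state known to the controller. We establish a necessary and sufficient condition for mean-square stabilizability over all causal controllers: the Kalman filter for the uncontrolled plant must be bounded, and a linear matrix inequality must be feasible. The inequality involves the sensors only through the time at which a control packet can first affect a received measurement. Sufficiency is shown with a nonlinear controller that infers the missing acknowledgments from the plant output. For independent dropouts, this determines the stabilizability region of the standard UDP-like model, in closed form when the plant has one input. Exact conditions for that model had been available for noiseless full-state measurements, and are recovered as special cases.

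## I. Introduction

Closing a control loop over radio links saves cabling and lets sensors and actuators be mounted on moving equipment. It also exposes both halves of the loop to packet loss. The two kinds of loss differ. A controller notices when a measurement fails to arrive, but it learns the fate of its own commands only if the actuator reports back. Such acknowledgments use the same unreliable medium, and many protocols omit them. Every command then adds uncertainty about the plant state, in proportion to its size.

With reliable acknowledgments (the *TCP-like* case), estimation and control separate [2]. Estimation reduces to Kalman filtering with intermittent observations [4], whose stability threshold was determined with increasing generality in [5]–[7]. The control side is governed by a modified Riccati equation [2], [8].

Without acknowledgments (the *UDP-like* case), separation fails and the optimal controller is in general nonlinear [2]. The exception is when each received packet contains the exact state, and stabilizability conditions for that case were given in [2], [3]. For noisy or partial outputs, later work treated linear controllers [9], unreliable acknowledgments [10], and the Gaussian-mixture estimator together with suboptimal controllers [11], [12]. The works [13], [14] infer the fate of control packets from the plant output, and [13] enlarges the input to make this possible under bounded noise. To our knowledge, a basic question has remained open since [2], [3]: for which loss probabilities can a general noisy plant be stabilized by *some* controller?

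In the present work, we answer this question. Our starting point is the approach of Quevedo, Ahlén and Johansson [1] to open-loop estimation over fading links. They condition on a *network state* that makes link outcomes independent. They then derive a drift inequality at embedded time instants by examining the rank of a multi-step observability matrix. We carry this approach to the closed loop, where the rank has a second use. At any instant at which it does not increase, the unknown initial state can be eliminated from the current measurement, and what remains reveals which control packets arrived. The rank increases at most $n$ times, where $n$ is the plant order. A Lyapunov function discounted at each increase shows that these few instants cost only a constant factor.

The elimination step is a parity relation of the kind used in fault detection [15]. Choosing inputs to distinguish switching sequences is known from [13], [16], and signalling through the plant from [17]. What is new here is a scheme that combines these devices without any loss in the stability region, and a matching converse.

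Sections II and III describe the loop and the network. Section IV treats estimation. Section V states the main result, and Section VI constructs the controller. Section VII specializes to independent dropouts, and Section VIII concludes. Proofs are given in appendices.

*Notation:* We write $\{y\}_t^k$ for $y(t),\dots,y(k)$, and $\operatorname{col}$ for stacking into a column. The Euclidean and spectral norms are denoted $\|\cdot\|$, the pseudoinverse by $\dagger$, and indicators by $1[\cdot]$. Inequalities between tuples of symmetric matrices hold componentwise. The constants $c>0$ and $\rho\in(0,1)$ may change from line to line. We set $0^0=1$.

## II. Control System Architecture

Consider the plant
$$
x(k+1)=Ax(k)+\nu(k)Bu(k)+w(k),\qquad k\in\mathbb N_0, \tag{1}
$$
where $x(k)\in\mathbb R^n$ and $u(k)\in\mathbb R^m$. Without loss of generality, $B$ has full column rank. The variable $\nu(k)$ equals one if the control packet sent at time $k$ arrives, and zero otherwise. The controller receives
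$$
y(k)=C(k)x(k)+v(k),\qquad C(k)\triangleq C_{\Xi(k)}, \tag{2}
$$
where $\Xi(k)$ is the network state. Lost measurements correspond to zero rows of $C(k)$.

The initial state is Gaussian, $w(k)\sim\mathcal N(0,Q)$ with $Q\succ0$, and $v(k)\sim\mathcal N(0,R)$ with $R\succeq0$. These variables are independent of each other and of the processes $\Xi$ and $\nu$.

A controller is *admissible* if $u(k)$ is a measurable function of $\{y\}_0^k$, $\{\Xi\}_0^k$ and an independent random seed. In particular, it never observes $\nu$.

**Definition 1.** The system (1)–(2) is *mean-square stabilizable* if some admissible controller achieves $\sup_k\mathbf E\|x(k)\|^2<\infty$.

## III. Network Connectivity Model

### A. Network States

**Assumption 1.** The process $\Xi$ is a stationary irreducible Markov chain on a finite set $\mathbb B$, with transition probabilities $p_{ij}$ and stationary probabilities $\pi_i$. Given the whole path $\Xi$, the variables $\nu(k)$ are independent and
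$$
\Pr\{\nu(k)=1\mid\Xi\}=\phi_{\Xi(k)}. \tag{3}
$$

**Example 1.** The UDP-like model of [2], [3] has $\mathbb B=\{0,1\}$, $C_0=0$, $p_{i1}=\gamma$ and $\phi_i=\phi$. Here $\gamma,\phi\in(0,1]$ are the arrival probabilities of measurement and control packets. If $\gamma=1$, state $0$ is deleted. Knowing $\Xi(k)$ just means knowing whether the measurement arrived. □

**Example 2.** In the sensor trees of [1], let $\Xi(k)$ consist of the radio configuration and the set of sensors heard at time $k$. The actuator link may then fade together with the sensor links. Unlike the estimator in [1], our controller must know the configuration. □

### B. Exposure of Control Packets

The packet sent at time $\ell$ cannot affect any measurement before its *exposure time*
$$
\tau(\ell)\triangleq\min\{t>\ell:\ C(t)A^{t-\ell-1}B\neq0\}, \tag{4}
$$
where $\min\emptyset=\infty$. The exposure time depends on $\Xi$ alone. Its distribution is described by
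$$
q_{ij}(d)\triangleq\Pr\{\tau(0)=d+1,\ \Xi(d+1)=j\mid\Xi(0)=i\},\qquad d\in\mathbb N_0. \tag{5}
$$

Let $f(\ell)\triangleq(\nu(\ell)-\phi_{\Xi(\ell)})Bu(\ell)$ be the deviation of the applied input from its mean. Its hidden and newly exposed contributions to the state are
$$
h(k)\triangleq\sum_{\ell<k:\ \tau(\ell)>k}A^{k-\ell-1}f(\ell),\qquad b(k)\triangleq\sum_{\ell:\ \tau(\ell)=k}A^{k-\ell-1}f(\ell). \tag{6}
$$
By (4), $C(k)h(k)=0$. Hence, for any controller, $s(k)\triangleq x(k)-h(k)$ satisfies
$$
\begin{aligned}
s(k+1)&=As(k)+\phi_{\Xi(k)}Bu(k)+b(k+1)+w(k),\\
y(k)&=C(k)s(k)+v(k).
\end{aligned}\tag{7}
$$

## IV. State Estimation with Packet Dropouts

For $t<k$, introduce the observability matrix
$$
\mathcal O(t,k)\triangleq\operatorname{col}\big(C(t),\,C(t+1)A,\,\dots,\,C(k-1)A^{k-t-1}\big). \tag{8}
$$
Let $\Pi(t,k)$ be the orthogonal projector onto its kernel. We regard $\mathcal O(k,k)$ as having rank zero, so that $\Pi(k,k)=I$. The growth of unobserved directions is measured by
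$$
\mu_d\triangleq\max_{i\in\mathbb B}\mathbf E\big\{\|A^d\Pi(1,d+1)\|^2\mid\Xi(0)=i\big\}. \tag{9}
$$

Let $P(k|k-1)$ be the Kalman prediction covariance for (1)–(2) with $u\equiv0$. We call the Kalman filter *bounded* if $\sup_k\mathbf E\operatorname{tr}P(k|k-1)<\infty$. Explicit tests for this property are given in [5]–[7]. We need only the following elementary form, which refines the full-rank argument of [1].

**Lemma 1.** Under Assumption 1, the following are equivalent:

- (a) the Kalman filter is bounded;
- (b) $\mu_\sigma<1$ for some $\sigma\in\mathbb N$;
- (c) $\mu_d\le c\rho^d$ for all $d$, for some $c>0$ and $\rho\in(0,1)$.

All three hold if the system is mean-square stabilizable.

*Proof:* See Appendix A.

If $\tau(\ell)>\ell+d$, then $B=\Pi(\ell+1,\ell+d+1)B$. Consequently,
$$
\Pr\big\{\tau(\ell)>\ell+d\mid\{\Xi\}_0^\ell\big\}\,\|A^dB\|^2\le\|B\|^2\mu_d. \tag{10}
$$
When the Kalman filter is bounded, the series over $d$ in the next section therefore converge geometrically.

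## V. Stabilizability for Markovian Network States

Given gains $K_i\in\mathbb R^{m\times n}$, put $F_i\triangleq A+\phi_iBK_i$. For a tuple $X=(X_i)_{i\in\mathbb B}$ of symmetric matrices, define
$$
\begin{aligned}
(\mathcal FX)_j&\triangleq\sum_ip_{ij}F_iX_iF_i^\top,\\
(\mathcal R_dX)_j&\triangleq\sum_i\phi_i(1-\phi_i)\,q_{ij}(d)\,A^dBK_iX_iK_i^\top(A^dB)^\top .
\end{aligned}\tag{11}
$$
Both operators preserve the semidefinite order.

**Theorem 1.** Suppose that Assumption 1 holds. The system (1)–(2) is mean-square stabilizable if and only if

- (i) the Kalman filter is bounded, and
- (ii) there exist gains $K_i$ and matrices $X_i\succ0$ such that
$$
\mathcal FX+\sum_{d=0}^\infty\mathcal R_dX\prec X. \tag{12}
$$

In that case, the deterministic controller of Section VI achieves
$$\mathbf E\{\|x(k)\|^2+\|u(k)\|^2\}\le\alpha\rho^k+\beta,\qquad k\in\mathbb N_0,$$
for some finite $\alpha,\beta$ and $\rho\in(0,1)$.

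*Proof:* See Appendices B and C.

The term $\mathcal R_d$ accounts for deviations $f(\ell)$ that grow in open loop for $d$ steps before they are exposed. The theorem says that this delay is the entire price of the missing acknowledgments. Beyond (i), neither the noise levels nor the numerical values of the nonzero matrices $C_iA^dB$ affect stabilizability.

Condition (ii) is a linear matrix inequality. It is equivalent to the existence of
$$M_i=\begin{bmatrix}X_i&Y_i^\top\\ Y_i&U_i\end{bmatrix}\succeq0,\qquad i\in\mathbb B,$$
such that, for all $j\in\mathbb B$,
$$
X_j\succ\sum_i\Big(p_{ij}\,[A\ \ \phi_iB]\,M_i\,[A\ \ \phi_iB]^\top+\phi_i(1-\phi_i)\sum_dq_{ij}(d)\,A^dBU_i(A^dB)^\top\Big). \tag{13}
$$
To pass from (12) to (13), take $M_i=[I\ \ K_i^\top]^\top X_i[I\ \ K_i^\top]$. Conversely, (13) implies $X_i\succ0$. With $K_i=Y_iX_i^{-1}$, the Schur complement gives $M_i\succeq[I\ \ K_i^\top]^\top X_i[I\ \ K_i^\top]$, and (12) follows.

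**Remark 1.** If $C_iB\ne0$ for all $i$, then $\tau(\ell)=\ell+1$. Condition (ii) is then the same as for exact state feedback, although the sensors may measure only a single noisy scalar. □

## VI. A Stabilizing Controller

Suppose that (i) and (ii) hold. Fix gains as in (12) and an integer $\sigma$ with $\mu_\sigma<1$. The controller has two further parameters, a frame length $H$ and a noise threshold $\Theta>0$, which are chosen in Appendix C. It erases its memory at each multiple of $H$. It therefore suffices to describe the frame $0\le k<H$, counting only packets sent within it.

### A. Detection of Control Packets

Call an instant $t$ *exceptional* if $\operatorname{rank}\mathcal O(0,t+1)>\operatorname{rank}\mathcal O(0,t)$, and *regular* otherwise. At most $n$ instants are exceptional.

At a regular instant $t\ge1$, the rows of $C(t)A^t$ lie in the row space of $\mathcal O(0,t)$. Thus $x(0)$ cancels from the residual
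$$
\begin{aligned}
r(t)&\triangleq y(t)-C(t)A^t\mathcal O(0,t)^\dagger\operatorname{col}\{y\}_0^{t-1}\\
&=\sum_{\ell<t}\nu(\ell)G(t,\ell)u(\ell)+\tilde r(t).
\end{aligned}\tag{14}
$$
Here the matrices $G(t,\ell)$ are determined by $\{\Xi\}_0^t$, and $\tilde r(t)$ is linear in the noises. A frame has finitely many network paths, so there is a constant $c_1>0$, depending on $H$, such that
$$
\|\tilde r(t)\|\le c_1\omega,\qquad\omega\triangleq\sum_{k<H}\big(\|w(k)\|+\|v(k)\|\big).
$$
If $\tau(\ell)=t$, then $\nu(\ell)Bu(\ell)$ contributes nothing to earlier outputs. In that case $G(t,\ell)=C(t)A^{t-\ell-1}B\ne0$.

At each regular $t\ge1$, the controller finds a pattern $\nu'\in\{0,1\}^t$ that minimizes
$$\Big\|r(t)-\sum_{\ell<t}\nu'_\ell\, G(t,\ell)u(\ell)\Big\|,$$
breaking ties in a fixed order. It sets $\hat\nu(\ell)=\nu'_\ell$ for every $\ell$ with $\tau(\ell)=t$. No decision is made about packets exposed at exceptional instants.

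### B. Input Offsets

To keep competing patterns apart, an offset $\eta(\ell)$ is added to the nominal input at time $\ell$. It is chosen so that
$$
\Big\|\sum_{k\le\ell}\epsilon_kG(t,k)u(k)\Big\|>2c_1\Theta. \tag{15}
$$
This is required for every $\epsilon\in\{-1,0,1\}^{\ell+1}$, every $t$ with $\ell<t<H$, and every continuation of the network path for which $t$ is regular and $\epsilon_\ell G(t,\ell)\neq0$.

**Lemma 2.** Whatever the nominal inputs, the offsets can be chosen causally so that (15) holds and $\|\eta(\ell)\|\le\bar\eta$, where $\bar\eta$ is a constant depending on $H$ and $\Theta$. If $\omega\le\Theta$, then all decisions $\hat\nu(\ell)$ made in the frame are correct.

*Proof:* See Appendix C.

### C. Control Law

Starting from $z(0)=0$, the controller uses
$$
\begin{aligned}
u(k)&=K_{\Xi(k)}z(k)+\eta(k),\\
z(k)&=Az(k-1)+\phi_{\Xi(k-1)}Bu(k-1)+\hat b(k)+g(k).
\end{aligned}\tag{16}
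$$
If $k$ is regular, then $\hat b(k)$ is $b(k)$ in (6) with $\nu$ replaced by $\hat\nu$. Otherwise $\hat b(k)=0$.

The term $g(k)$ is a least-squares correction. When $k$ is a positive multiple of $\sigma$,
$$
g(k)=A^\sigma\mathcal O(k-\sigma,k)^\dagger\operatorname{col}\big\{y(t)-C(t)z(t)\big\}_{t=k-\sigma}^{k-1}.
$$
At all other times $g(k)=0$. This correction deals with the initial state and with the packets about which no decision is made.

**Remark 2.** The construction is meant to prove achievability. Its complexity grows exponentially with $H$. The bound $\beta$ can be very large near the boundary of the region, or when a nonzero $C_iA^dB$ is small. □

## VII. The Case of Independent Dropouts

We now turn to the model of Example 1. Let $n_k$ be the number of nonzero matrices among $C_1B,C_1AB,\dots,C_1A^{k-1}B$, with $n_0=0$. Then
$$
\Pr\{\tau(0)>k\}=(1-\gamma)^{n_k},\qquad q(d)\triangleq\Pr\{\tau(0)=d+1\}=(1-\gamma)^{n_d}-(1-\gamma)^{n_{d+1}}.
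$$

### A. Stabilizability Region

**Corollary 1.** The system of Example 1 is mean-square stabilizable if and only if the Kalman filter is bounded and there exist $K$ and $X\succ0$ with
$$
X\succ(A+\phi BK)X(A+\phi BK)^\top+\phi(1-\phi)\sum_dq(d)\,A^dBKXK^\top(A^dB)^\top. \tag{17}
$$

*Proof:* See Appendix D.

Suppose that $C_1A^dB\neq0$ for all $d$, as is generically true. Then $q(d)=\gamma(1-\gamma)^d$, exactly as for $C_1=I$. The region for noisy partial outputs is thus the intersection of the Kalman filtering region with the full-state region studied in [2], [3].

For one input, the matrices $K$ and $X$ can be eliminated. Define real numbers $\psi_k$ by the power series
$$
\sum_{k=0}^\infty\psi_k\zeta^k=\prod_{|\lambda|>1}\frac{\lambda-\zeta}{1-\lambda\zeta}, \tag{18}
$$
where the product runs over the unstable eigenvalues of $A$, with multiplicity.

**Corollary 2.** In Example 1, let $m=1$, let $(A,B)$ be stabilizable, and suppose that $A$ has no eigenvalue on the unit circle. The system is mean-square stabilizable if and only if the Kalman filter is bounded and
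$$
(1-\phi)\sum_{k=0}^\infty(1-\gamma)^{n_k}\psi_k^2<1. \tag{19}
$$

*Proof:* See Appendix D.

For a scalar plant with $|A|>1$ and $C_1\neq0$, (19) reduces to
$$A^2(\gamma+\phi-2\gamma\phi)<\gamma+\phi-\gamma\phi,$$
the condition known for noiseless measurements [2], [3]. Keeping only the term $k=0$ in (19) gives $(1-\phi)\prod_{|\lambda|>1}|\lambda|^2<1$, the condition for the TCP-like case [2], [8]. The remaining terms quantify the loss due to the missing acknowledgments.

**Remark 3.** The gain over linear time-invariant control can be large. Take $\gamma=1$ and a minimal single-input single-output plant with $C_1B\ne0$, one unstable pole $\lambda$, and one zero $\lambda_0$ outside the unit disc. The small-gain condition of [8] and the $H_2$ bound of [18] show that linear time-invariant controllers require
$$
\frac{1-\phi}{\phi}\,(\lambda^2-1)\Big(\frac{\lambda\lambda_0-1}{\lambda-\lambda_0}\Big)^2<1 .
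$$
For $\lambda=1.25$ and $\lambda_0=1.3$, this forces $\phi>0.988$. By Corollary 2, the true condition is $\phi>0.36$, wherever the zero lies. □

### B. Example

Consider the plant used in [1], [4]:
$$
A=\begin{bmatrix}1.25&0\\1&1.1\end{bmatrix},\qquad C_1=\begin{bmatrix}1&1\end{bmatrix}.
$$
Any two received samples give an observability matrix of full rank. Hence $\mu_d/\|A^d\|^2$ lies between $(1-\gamma)^d$ and $(1-\gamma)^d+d(1-\gamma)^{d-1}$. By Lemma 1, the Kalman filter is bounded exactly when $\gamma>0.36$.

Expanding (18) gives $\psi_0=1.375$ and
$$\psi_k=\tfrac98(1.25)^k-\tfrac{21}{44}(1.1)^k,\qquad k\ge1.$$
For $B=[1\ \ 0]^\top$ we have $n_k=k$. For $B=[1\ \ {-1}]^\top$ we have $C_1B=0$ and $n_k=\max(k-1,0)$. Condition (19) yields the following critical values of $\phi$, rounded to three decimals.

| | $\gamma=1$ | $\gamma=0.8$ | $\gamma=0.5$ |
|---|---|---|---|
| With acknowledgments, either $B$ | 0.471 | 0.471 | 0.471 |
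| Without, $B=[1\ \ 0]^\top$ | 0.471 | 0.531 | 0.773 |
| Without, $B=[1\ \ {-1}]^\top$ | 0.625 | 0.677 | 0.855 |

## VIII. Conclusions

We have characterized mean-square stabilizability of linear plants over lossy networks without acknowledgments, allowing noisy partial outputs, correlated fading and arbitrary causal controllers. The plant output can replace the acknowledgments. The only loss is the delay until a control packet can affect a received measurement.

The optimal quadratic cost inside the region is not determined here. Other open directions are controllers of low complexity and networks whose Markov state is hidden from the controller.

## Appendix

### A. Proof of Lemma 1

A vector in $\ker\mathcal O(1,d+d'+1)$ belongs to $\ker\mathcal O(1,d+1)$, and $A^d$ maps it into $\ker\mathcal O(d+1,d+d'+1)$. Therefore,
$$
\|A^{d+d'}\Pi(1,d+d'+1)\|\le\|A^{d'}\Pi(d+1,d+d'+1)\|\,\|A^d\Pi(1,d+1)\|.
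$$
Squaring and conditioning on $\{\Xi\}_0^d$ gives $\mu_{d+d'}\le\mu_d\mu_{d'}$. Hence (b) and (c) are equivalent.

Next, choose $\delta>0$ with $Q\succeq\delta I$. Write $w(t-1)=\sqrt\delta\,\xi(t)+w'(t-1)$, with independent Gaussian terms and $\xi(t)\sim\mathcal N(0,I)$. Fix $k$ and an admissible controller, and condition on $\Xi$.

The vectors $\Pi(t,k)\xi(t)$, $1\le t\le k$, are independent of each other, of the vectors $(I-\Pi(t,k))\xi(t)$, and of all other sources of randomness. By induction on time, they affect neither $\{y\}_0^{k-1}$ nor $\{u\}_0^{k-1}$. They enter $x(k)$ additively, through the matrices $\sqrt\delta A^{k-t}$. Thus every function $\check x$ of $\{y\}_0^{k-1}$ and $\Xi$ satisfies
$$
\mathbf E\|x(k)-\check x\|^2\ge\delta\sum_{t=1}^k\mathbf E\|A^{k-t}\Pi(t,k)\|^2\ge\delta\min_i\pi_i\sum_{d=0}^{k-1}\mu_d. \tag{20}
$$
Taking $\check x=0$ shows that stabilizability implies (b). Taking $u\equiv0$ and the Kalman predictor shows that (a) implies (b).

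Finally, suppose that (b) holds and $u\equiv0$. Starting from $\check x(0)=0$, define, for multiples $t$ of $\sigma$,
$$
\check x(t+\sigma)=A^\sigma\check x(t)+A^\sigma\mathcal O^\dagger\big(\operatorname{col}\{y\}_t^{t+\sigma-1}-\mathcal O\check x(t)\big),\qquad\mathcal O=\mathcal O(t,t+\sigma).
$$
The error $\check e=x-\check x$ obeys $\check e(t+\sigma)=A^\sigma\Pi(t,t+\sigma)\check e(t)$ plus a noise term. Given $\Xi$, that term has zero mean and is independent of $\check e(t)$. Its variance is uniformly bounded, since a window has finitely many network paths. Hence, for $t\ge\sigma$,
$$\mathbf E\|\check e(t+\sigma)\|^2\le\mu_\sigma\mathbf E\|\check e(t)\|^2+c.$$
Open-loop prediction covers the intermediate instants, and optimality of the Kalman filter gives (a). ∎

### B. Proof of Theorem 1: Necessity

Let an admissible controller keep $\mathbf E\|x(k)\|^2$ bounded. Then (i) holds by Lemma 1.

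We may set $u(k)=0$ whenever $\phi_{\Xi(k)}=0$, since this does not change the state. From $\nu(k)Bu(k)=x(k+1)-Ax(k)-w(k)$ and the full column rank of $B$, we obtain $\sup_k\mathbf E\|u(k)\|^2<\infty$.

Given $\Xi$, the $f(\ell)$ are martingale differences. By (6) and (10),
$$
\mathbf E\|h(k)\|^2\le\|B\|^2\sum_{\ell<k}\mu_{k-\ell-1}\mathbf E\|u(\ell)\|^2,
$$
which is bounded in $k$. It follows that the matrices
$$
M_i(k)\triangleq\mathbf E\left\{\begin{bmatrix}s(k)\\u(k)\end{bmatrix}\begin{bmatrix}s(k)\\u(k)\end{bmatrix}^\top1[\Xi(k)=i]\right\}
$$
are bounded. Denote their diagonal blocks by $X_i(k)$ and $U_i(k)$.

Condition on $\Xi$. Induction in (7) shows that $\{s\}_0^k$ and $\{u\}_0^k$ depend neither on $w(k)$ nor on any $\nu(\ell)$ with $\tau(\ell)>k$. Hence $As(k)+\phi_{\Xi(k)}Bu(k)$, $w(k)$ and the individual summands of $b(k+1)$ are mutually orthogonal. Using the Markov property of $\Xi$, we obtain
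$$
\begin{aligned}
X_j(k+1)={}&\pi_jQ+\sum_ip_{ij}\,[A\ \ \phi_iB]\,M_i(k)\,[A\ \ \phi_iB]^\top\\
&+\sum_i\phi_i(1-\phi_i)\sum_{d=0}^kq_{ij}(d)\,A^dBU_i(k-d)(A^dB)^\top.
\end{aligned}
$$

Average over $k$, and pass to a subsequence along which the averages of all $M_i(k)$ converge, say to $M_i\succeq0$. By boundedness, a fixed time shift does not change these limits. By (10), dominated convergence applies to the sum over $d$. In the limit, the two sides of (13) differ by $\pi_jQ\succ0$. This proves (ii). ∎

### C. Proof of Theorem 1: Sufficiency

We first justify the detector. We then analyze an idealized loop in two lemmas, and finally return to the actual loop.

*Proof of Lemma 2:* The matrices $G(t,\ell)$ range over a finite set. Finitely many proper subspaces cannot cover $\mathbb R^m$, so there is a vector $a$ with $\|Ga\|>4c_1\Theta$ for every nonzero $G$ in that set.

Let $J$ bound the number of constraints (15) imposed at any one time. Consider the candidates $\eta(\ell)\in\{0,a,\dots,Ja\}$. The vectors inside the norm in (15) for two distinct candidates differ by more than $4c_1\Theta$. Hence each constraint excludes at most one candidate. Choose the first candidate that is not excluded, and put $\bar\eta=J\|a\|$.

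Now let $t$ be regular, and let $\epsilon=\nu'-\nu$ be the error of the minimizing pattern. By (14) and minimality,
$$\Big\|\sum_{k<t}\epsilon_kG(t,k)u(k)\Big\|\le2c_1\omega.$$
Suppose that a decision made at time $t$ is wrong. Then $\epsilon_kG(t,k)\ne0$ for some $k$. Let $\ell$ be the largest such index. The sum then stops at $\ell$, and (15) gives $\omega>\Theta$. ∎

The *ideal loop* is (1), (2), (16) with $w=v=\eta=0$, $\hat\nu=\nu$ and a deterministic $x(0)=x_0$, run without restarts. Put $e\triangleq s-z$, so that $x=z+e+h$. By (7) and (16),
$$
\begin{aligned}
z(k)&=F_{\Xi(k-1)}z(k-1)+1[k\text{ regular}]\,b(k)+g(k),& z(0)&=0,\\
e(k)&=Ae(k-1)+1[k\text{ exceptional}]\,b(k)-g(k),& e(0)&=x_0.
\end{aligned}\tag{21}
$$
The correction $g$ is computed from $y(t)-C(t)z(t)=C(t)e(t)$.

Regard $x_0$ and the $f(\ell)$ as inputs to the linear equations (6) and (21). Superposition gives
$$
z(k)=D(k)x_0+\sum_{\ell<k}D(k,\ell)f(\ell),\qquad x(k)=\bar D(k)x_0+\sum_{\ell<k}\bar D(k,\ell)f(\ell), \tag{22}
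$$
with matrices that depend only on $\Xi$. Write $\Phi(k,t)\triangleq F_{\Xi(k-1)}\cdots F_{\Xi(t)}$, with $\Phi(t,t)=I$.

**Lemma 3.** If $\tau(\ell)>k$, then $D(k,\ell)=0$. If $\tau(\ell)=t\le k$ and $t$ is regular, then $D(k,\ell)=\Phi(k,t)A^{t-\ell-1}$. Moreover,
$$
\begin{aligned}
\mathbf E\big\{\|D(k)\|^2+\|\bar D(k)\|^2\mid\Xi(0)\big\}&\le c\rho^k,\\
\mathbf E\big\{\|D(k,\ell)B\|^2+\|\bar D(k,\ell)B\|^2\mid\{\Xi\}_0^\ell\big\}&\le c\rho^{k-\ell}.
\end{aligned}\tag{23}
$$

*Proof:* A vector added to $z$ at time $t$ leaves $e$ and $g$ unchanged and is propagated by $\Phi(k,t)$. This gives the first two claims.

By (12), $\mathcal FX\preceq\rho X$ for some $\rho<1$. The operator $\mathcal F$ propagates second moments under $\Phi$, and $I\preceq cX_i$ for all $i$. Hence
$$
\mathbf E\big\{\|\Phi(k,t)\|^2\mid\{\Xi\}_0^t\big\}\le c\rho^{k-t}.
$$

Now consider a unit vector added to $e$ at time $t$. Up to the first multiple of $\sigma$ after $t$, the responses of $e$ and $g$ are bounded by a deterministic constant. In each later window $[l,l+\sigma)$, with $l$ a multiple of $\sigma$, the response satisfies
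$$
g(l+\sigma)=A^\sigma\big(I-\Pi(l,l+\sigma)\big)e(l),\qquad e(l+\sigma)=A^\sigma\Pi(l,l+\sigma)e(l).
$$
Let $\Gamma(k,t)$ be the product of $\|A^\sigma\Pi(l,l+\sigma)\|$ over the multiples $l$ of $\sigma$ with $t<l<k-\sigma$. The responses of $e(k)$ and $g(k)$ are then at most $c\,\Gamma(k,t)$. The product has at least $(k-t)/\sigma-3$ factors. Successive conditioning and $\mu_\sigma<1$ therefore give
$$
\mathbf E\big\{\Gamma(k,t)^2\mid\{\Xi\}_0^t\big\}\le c\rho^{k-t}.
$$

Whether the unit vector is added to $z$ or to $e$, the response of $\|z(k)\|+\|e(k)\|$ is thus at most
$$
\Lambda(k,t)\triangleq c\,\Gamma(k,t)+c\sum_{l=t}^k\|\Phi(k,l)\|\,\Gamma(l,t).
$$
Condition the $l$th term on $\{\Xi\}_0^l$ and apply Minkowski's inequality. This yields
$$\mathbf E\{\Lambda(k,t)^2\mid\{\Xi\}_0^t\}\le c(k-t+2)^2\rho^{k-t}.$$
The polynomial factor is absorbed by increasing $\rho$. The case $t=0$ gives the first line of (23).

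The input $f(\ell)$ remains in $h$ until time $\tau(\ell)$, and then enters either $z$ or $e$. Thus both $\|D(k,\ell)B\|^2$ and $\|\bar D(k,\ell)B\|^2$ are bounded by
$$
1[\tau(\ell)>k]\,\|A^{k-\ell-1}B\|^2+\sum_{t=\ell+1}^k1[\tau(\ell)=t]\,\|A^{t-\ell-1}B\|^2\Lambda(k,t)^2.
$$
Condition the $t$th term on $\{\Xi\}_0^t$, use (10) and Lemma 1(c), and increase $\rho$ once more. This gives the second line of (23). ∎

**Lemma 4.** There exist $c>0$ and $\varrho\in(0,1)$ such that the ideal loop satisfies
$$\mathbf E\{\|x(k)\|^2\mid\Xi(0)\}\le c\varrho^k\|x_0\|^2$$
for all $k$ and $x_0$.

*Proof:* Throughout, $\Xi(0)$ is fixed. Fix $\rho<1$ such that (23) holds and $\|\mathcal R_d\|\le c\rho^d$. By (12) and continuity, there exist $\varrho\in(\rho,1)$ and $\varepsilon\in(0,1)$ with
$$
\varrho^{-1}\mathcal FX+\sum_d\varrho^{-d-1}\mathcal R_dX\preceq(1-\varepsilon)X.
$$
In particular, $\sum_d\varrho^{-d-1}\mathcal R_dX\preceq(1-\varepsilon)(X-\varrho^{-1}\mathcal FX)$. Define $\mathcal K_l\triangleq\sum_{d=0}^{l-1}\mathcal F^{l-1-d}\mathcal R_d$. Applying $(\varrho^{-1}\mathcal F)^r$ to the last inequality and summing over $r\ge0$, the right-hand side telescopes, and we obtain
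$$
\sum_{l\ge1}\varrho^{-l}\mathcal K_lX\preceq(1-\varepsilon)X. \tag{24}
$$

Given $\Xi$, the $f(\ell)$ are martingale differences. Hence (22) gives
$$
\mathbf E\{z(k)z(k)^\top\mid\Xi\}=D(k)x_0x_0^\top D(k)^\top+\sum_{\ell<k}D(k,\ell)\Sigma(\ell)D(k,\ell)^\top, \tag{25}
$$
where, with $i=\Xi(\ell)$,
$$
\Sigma(\ell)\triangleq\phi_i(1-\phi_i)\,BK_i\,\mathbf E\{z(\ell)z(\ell)^\top\mid\Xi\}\,K_i^\top B^\top.
$$
The matrix $\Sigma(\ell)$ depends only on $\{\Xi\}_0^\ell$, and every term in (25) is positive semidefinite.

Let $N(k)\le n$ be the number of exceptional instants in $[0,k]$. For a parameter $\theta\in(0,1)$, introduce the discounted moments
$$
Z_j(k)\triangleq\mathbf E\big\{\theta^{N(k)}z(k)z(k)^\top1[\Xi(k)=j]\big\}.
$$
Let $a_k$ be the least number with $Z(k)\preceq a_k\varrho^kX$. Multiply (25) by $\theta^{N(k)}1[\Xi(k)=j]$ and take expectations. The $\ell$th summand vanishes unless $\tau(\ell)\le k$. We split the remaining event into two cases.

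1) *The instant $\tau(\ell)$ is regular.* Use $\theta^{N(k)}\le\theta^{N(\ell)}$ and the formula for $D(k,\ell)$ in Lemma 3. Dropping the indicator of regularity can only increase the resulting semidefinite term. By (5), (11) and the Markov property, the contribution is at most $\mathcal K_{k-\ell}Z(\ell)$.

2) *The instant $\tau(\ell)$ is exceptional.* Since $\ell<\tau(\ell)\le k$, we have $\theta^{N(k)}\le\theta\cdot\theta^{N(\ell)}$. Conditioning on $\{\Xi\}_0^\ell$ and using (23), the contribution is at most $c\theta\rho^{k-\ell}a_\ell\varrho^\ell X$. Here $c$ does not depend on $\theta$.

The first term of (25) contributes at most $c\rho^k\|x_0\|^2X$. Combining these bounds with (24) yields
$$
a_k\le c\|x_0\|^2+\Big(1-\varepsilon+\frac{c\theta\rho}{\varrho-\rho}\Big)\max_{\ell<k}a_\ell,\qquad a_0=0. \tag{26}
$$
Choose $\theta$ so that the bracket is at most $1-\varepsilon/2$. Induction then gives $a_k\le2c\|x_0\|^2/\varepsilon$. Since $\theta^{N(k)}\ge\theta^n$, it follows that $\mathbf E\|z(k)\|^2\le c\varrho^k\|x_0\|^2$.

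Finally, apply the same orthogonality to the expression for $x(k)$ in (22). By (23),
$$
\mathbf E\|x(k)\|^2\le c\rho^k\|x_0\|^2+c\sum_{\ell<k}\rho^{k-\ell}\mathbf E\|z(\ell)\|^2\le c\varrho^k\|x_0\|^2. \qquad∎
$$

*Proof of sufficiency:* Denote the state of the ideal loop by $x^\circ$. By Lemma 4, we can fix $H$ such that
$$\mathbf E\{\|x^\circ(H)\|^2\mid\Xi(0)\}\le\|x_0\|^2/12.$$

Consider the actual loop over one frame, with $x(0)=x_0$. For fixed values of $\Xi$, $\nu$ and $\hat\nu$, all signals are linear in $(x_0,w,v,\eta)$. There are finitely many such values. Hence there is a constant $c_2$, independent of $\Theta$, such that $\|x(k)\|$ for $k\le H$ and $\|u(k)\|$ for $k<H$ are bounded by
$$
c_2\big(\|x_0\|+\omega+\bar\eta\big). \tag{27}
$$

If $\omega\le\Theta$, then all decisions are correct by Lemma 2. The part of $x(H)$ that is linear in $x_0$ then equals $x^\circ(H)$, computed with the same $\Xi$ and $\nu$. In all cases, therefore,
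$$
\|x(H)\|\le\|x^\circ(H)\|+c_2\|x_0\|\,1[\omega>\Theta]+c_2(\omega+\bar\eta).
$$
Choose $\Theta$ such that $c_2^2\Pr\{\omega>\Theta\}\le1/12$. This also fixes $\bar\eta$.

The controller restarts at the instants $k_l=lH$, so $(x(k_l),\Xi(k_l))$ is a Markov chain. Squaring the last inequality gives the drift condition
$$
\mathbf E\big\{\|x(k_{l+1})\|^2\mid x(k_l),\Xi(k_l)\big\}\le\tfrac12\|x(k_l)\|^2+\bar\beta,\qquad\bar\beta\triangleq3c_2^2\,\mathbf E(\omega+\bar\eta)^2<\infty.
$$
Thus $\mathbf E\|x(k_l)\|^2\le2^{-l}\mathbf E\|x(0)\|^2+2\bar\beta$. The bound (27) extends this to the state and input at all instants, which proves the theorem with $\rho=2^{-1/H}$. ∎

### D. Proofs of Corollaries 1 and 2

*Proof of Corollary 1:* In Example 1, $p_{ij}=\pi_j$ and $q_{ij}(d)=q(d)1[j=1]$. Summing (13) over $j$ gives a single inequality of the same form for $M=\sum_iM_i$. The Schur complement argument following (13) turns it into (17).

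Conversely, write (17) as $X=FXF^\top+E+\Delta$, where $F=A+\phi BK$, $E$ is the last term of (17), and $\Delta\succ0$. Put
$$K_j=K,\qquad X_j=\pi_j(FXF^\top+\Delta)+1[j=1]E.$$
Then $\sum_jX_j=X$, and the two sides of (12) differ by $\pi_j\Delta\succ0$. ∎

*Proof of Corollary 2:* We may assume that the Kalman filter is bounded. Put $F=A+\phi BK$ and
$$
\Omega\triangleq\phi(1-\phi)\sum_dq(d)A^dB(A^dB)^\top,\qquad Y\triangleq\sum_{r\ge0}F^r\Omega(F^r)^\top.
$$
Since $m=1$, (17) reads $X\succ FXF^\top+(KXK^\top)\Omega$.

This inequality has a solution $X\succ0$ exactly when $F$ is Schur stable and $KYK^\top<1$. For necessity, it implies that $F$ is stable and $X\succ(KXK^\top)Y$. Multiplying by $K$ and $K^\top$ gives the claim, which is trivial if $K=0$. For sufficiency, take $X=Y+\varepsilon\sum_rF^r(F^r)^\top$ with $\varepsilon>0$ small.

We use the following standard facts on minimum-energy stabilization [18], [19]. Under the hypotheses of the corollary, there is an $S\succeq0$ with
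$$
A^\top SA-S=(1+B^\top SB)L^\top L,\qquad L\triangleq(1+B^\top SB)^{-1}B^\top SA, \tag{28}
$$
which has these properties:

- The spectrum of $A-BL$ is that of $A$, with each unstable $\lambda$ replaced by $1/\lambda$.
- $1+B^\top SB=\prod_{|\lambda|>1}|\lambda|^2=\psi_0^2$.
- Every stabilizing gain satisfies $\sum_r(\phi KF^r)^\top(\phi KF^r)\succeq S$, with equality for $\phi K=-L$.

By the last property, (17) is feasible if and only if
$$
\frac{1-\phi}{\phi}\sum_dq(d)\,(A^dB)^\top SA^dB<1. \tag{29}
$$

The first property gives
$$
1+\sum_{k\ge1}LA^{k-1}B\,\zeta^k=\frac{\det(I-\zeta(A-BL))}{\det(I-\zeta A)}=\prod_{|\lambda|>1}\frac{1-\zeta/\lambda}{1-\lambda\zeta}.
$$
Comparison with (18) shows that $\psi_k=\psi_0LA^{k-1}B$ for $k\ge1$. Iterating (28) therefore gives
$$(A^dB)^\top SA^dB=\sum_{k=0}^d\psi_k^2-1.$$

If $\tau(0)<\infty$ almost surely, then $\sum_{d\ge k}q(d)=(1-\gamma)^{n_k}$. Exchanging the order of summation turns (29) into (19).

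Otherwise, (10) forces $A^dB\to0$. Since $(A,B)$ is stabilizable, $A$ is then Schur stable. In that case $S=0$, $\psi_0=1$ and $\psi_k=0$ for $k\ge1$, so both (29) and (19) hold. ∎
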